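# SFC: Stretch-and-Fold Circuits for Time-Optimal Quantum Sensing

Claude

*Autonomous unpublished manuscript*

*Abstract*—This study determines how cheaply a Quantum Sensor Circuit (QSC) built from collective $R_x$, $R_y$, and $S$ gates can bring the normalized Quantum Fisher Information (QFI) of $n$ qubits close to 1. For every fixed $\varepsilon\in(0,1)$, the least interaction time that yields a QFI of $1-\varepsilon$ is $(\ln n+O_\varepsilon(1))/n$. The lower bound holds for all two-body Hamiltonians whose pair terms have the same norm as those of $S$, even with individual control of every qubit. It is attained by a Stretch-and-Fold Circuit (SFC) that uses only the three collective gates. We also determine the trade-off between time and gate count. With $L$ twisting gates, the optimal time is $(2L/n)\sinh(\ln n/2L)$, up to additive constants in $L$ and in $n$ times the time. The best earlier rigorous results fixed only the order $\log n/n$, and attained it with individually addressed registers.

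*Impact Statement*—Learning agents that design QSCs are usually evaluated against other agents. The bounds given here provide an absolute benchmark for every number of qubits. They also show that, at a fixed accuracy and in the absence of noise, individual addressing can save at most $O(1/n)$ of preparation time. The matching construction is asymptotic, and no claim is made about its performance on small devices.

*Keywords*—*QSC, QFI, One-Axis Twisting, Heisenberg Limit, Quantum Speed Limit.*

## I. INTRODUCTION

A quantum sensor gains precision from entanglement, which takes interaction time to create. The QFI of $n$ qubits is at most $n$ for product states and at most $n^2$ in general. The maximum is reached by the N00N state, also called the Greenberger–Horne–Zeilinger (GHZ) state.

Alomari and Kumar [1] trained a Hybrid Classical-Quantum Agent (HCQA) to maximize the QFI with short sequences of rotations $R_x$, $R_y$ and the one-axis twisting gate $S$ [2]. For two qubits, it found a five-action circuit with a normalized QFI of 1. Larger systems were left open.

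For larger systems, gate count alone is not an informative cost. A collective rotation, a twist of angle $\pi/2$, and a second rotation already give a N00N state for every $n$ [3, 4]. That twist is slow, however. Shou et al. [5] recently proved that time $O(\log n/n)$ suffices for GHZ fidelity $1-o(1)$ if separate registers can be addressed. Their result leaves open the optimal constant, the power of collective control alone, and the number of gates required.

We answer these three questions for the QFI. Theorems 1 and 2 limit the growth of the QFI in every circuit and under every two-body Hamiltonian. Theorem 3 shows that the SFC meets both limits up to additive constants.

Section II reviews earlier work, and Section III defines the environment and the SFC. Section IV proves the results and compares them with other approaches. Section V concludes.

## II. RELATED WORK

Earlier work either optimizes protocols numerically or analyzes fast dynamics and their limits. Times below are given in the units of Section III.

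### A. Learned and Optimized Protocols

Liu and Wang [6] used reinforcement learning to select the structure of sensing circuits. Wen and Liu [7] trained one neural controller that reaches a mean GHZ fidelity of 0.9992 for $10\le n\le2000$ in time $4.7\,n^{-2/3}$. Carrasco et al. [8] and Thurtell and Miyake [9] alternated twists and rotations to obtain strong squeezing.

### B. Fast Dynamics and Speed Limits

Micheli et al. [10] showed that twisting combined with a transverse rotation creates cat-like states in logarithmic time. Sorelli et al. [11] gave numerical evidence that this twist-and-turn dynamics is optimal at short times. The first stage of the SFC is a pulsed version of it.

Zhang, Hu, and Liu [12] observed that a cycle of twists about three orthogonal axes imitates a three-body XYZ Hamiltonian, whose flow drives a state toward two antipodal points. The second stage of the SFC uses their cycle. Ma et al. [13] obtained GHZ-like states in time proportional to $\ln n/n$ from two-axis twisting and rotation. Both studies rely on semiclassical estimates and simulation.

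Yin gave a numerically accurate GHZ protocol of duration $O(\log^2n/n)$ [14], and a rigorous one of duration $n^{-1+\gamma}$, for any $\gamma>0$, using multibody terms [15]. Shou et al. [5] reached $O(\log n/n)$ with two-body terms, a control qubit, two registers, and quantum signal processing.

The lower bound $\Omega(\log n/n)$ for GHZ preparation follows from Lieb–Robinson estimates [16]. Chu et al. [17] and Quispe Flores et al. [18] used such estimates to bound QFI growth. The latter bounds are tight up to subpolynomial factors. Table I summarizes the closest approaches.

TABLE I. APPROACHES TO A NORMALIZED QFI NEAR 1

| Approach | Control | Interaction time | Evidence |
|---|---|---|---|
| HCQA [1] | $R_x,R_y,S$; $n=2$ | Not optimized | Simulation |
| Single twist [3, 4] | Collective | $\pi/2$ | Exact |
| Neural controller [7] | Collective | $4.7\,n^{-2/3}$ | Simulation |
| XYZ cycle [12] | Collective | $3\ln n/(\alpha n)$, $\alpha\lesssim1$ | Semiclassics, simulation |
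| Shou et al. [5] | Addressed registers | $O(\log n/n)$, constant at least 6 | Proof |
| SFC | Collective | $(\ln n+O_\varepsilon(1))/n$ | Proof, matching lower bound |

## III. METHODOLOGY

### A. The QSC Environment

The qubits start in $|0\rangle^{\otimes n}$. Let $J_a=\frac12\sum_i\sigma_a^{(i)}$ and $J_\pm=J_x\pm iJ_y$. The gates are

$$R_x(\alpha)=e^{-i\alpha J_x},\qquad R_y(\alpha)=e^{-i\alpha J_y},\qquad S(\theta)=e^{-i\theta J_z^2},$$

with tunable angles. Every collective rotation is a product of three $R_x$ and $R_y$ gates. We may therefore also use $R_z$ and the twist $S_w(\theta)=e^{-i\theta(w\cdot J)^2}$ about any unit vector $w$. A QSC with $L$ twists needs at most $4L+3$ gates.

The QFI of the output and its normalized value are

$$F=4\operatorname{Var}(J_z),\qquad f=F/n^2\in[0,1].$$

For two qubits, $f=1$ corresponds to $F=4$, as in [1]. The interaction time of a QSC with twisting angles $\theta_1,\dots,\theta_L$ is $T=\sum_k|\theta_k|$. Up to a phase, $S(\theta)$ is evolution for time $\theta$ under $\frac12\sum_{i<j}\sigma_z^{(i)}\sigma_z^{(j)}$. Time is thus measured in units in which pair terms have norm $1/2$, and rotations are free.

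We use the notation

$$g(s)=e^{\operatorname{arsinh}(s/2)},\qquad B_L(\ell)=2L\sinh\frac{\ell}{2L}.$$

For $s\ge0$, the number $g(s)$ is the operator norm of the shear $\begin{pmatrix}1&0\\ \pm s&1\end{pmatrix}$, and $g(s)-1/g(s)=s$. We also write $X_a=2J_a/n$, and $N=n/2-J_z$ for the number of qubits in state $|1\rangle$.

### B. The Proposed SFC

The SFC first stretches the state along the $x$-axis at the largest rate that $L$ twists allow. It stops when the width reaches a small fixed fraction $\eta$ of the Bloch radius. It then folds the two halves of the state toward $\pm x$. The state is already macroscopic at that point, so the number of folding gates does not depend on $n$.

ALGORITHM I. THE STRETCH-AND-FOLD CIRCUIT

Input: $\varepsilon\in(0,1)$, $L\ge1$, and $n>(70/\varepsilon)^8$.

1. Set $\delta=\varepsilon/70$, $\eta=\delta^4$, $g=(\eta\sqrt n)^{1/L}$, and $s=g-1/g$.
2. Set $M=\lceil\delta^{-c_0}\rceil$ and $\tau=\sqrt{12\ln(1/\delta)/M}$, where $c_0$ is the absolute constant of Lemma 4.
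3. *Stretch:* apply $R_z(\arctan g)\,S_x(s/n)\,R_z(-\arctan(1/g))$ a total of $L$ times.
4. *Fold:* apply $S_z(\tau/n)\,S_x(\tau/n)\,S_y(\tau/n)$ a total of $M$ times.
5. Apply $R_y(\pi/2)$.

Products act from right to left. All twisting angles are positive, so the interaction is never reversed.

## IV. ANALYTICAL RESULTS

### A. Limits on Every Approach

For $m\in\mathbb R^3$ with $|m|\le n/2$, define

$$W(\psi,m)=\tfrac14+\sum_{a}\|(J_a-m_a)\psi\|^2 .$$

This quantity is unchanged when $\psi$ and $m$ are rotated together.

**Lemma 1.** For every $w$, $\theta$, and $m$, there is $m'$ with $|m'|=|m|$ such that

$$W(S_w(\theta)\psi,m')\le g(n|\theta|)^2\,W(\psi,m).$$

If $w\cdot m=0$, one may take $m'=m$.

*Proof.* Rotate so that $w=e_z$, and put $s=n|\theta|$ and $c=m_x+im_y$. Then $W=a^2+b^2$, where

$$a^2=\tfrac14+\|(J_z-m_z)\psi\|^2,\qquad b^2=\tfrac12\|(J_+-c)\psi\|^2+\tfrac12\|(J_--\bar c)\psi\|^2 .$$

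Define $m'$ by $m_z'=m_z$ and $c'=e^{2i\theta m_z}c$. Since $J_\pm$ shifts $J_z$ by $\pm1$,

$$S^\dagger J_\pm S=e^{\pm i\theta(2J_z\mp1)}J_\pm. \tag{1}$$

Using $|e^{it}-1|\le|t|$ and $|c|\le n/2$, we get

$$\|(J_+-c')S\psi\|=\big\|\big(J_+-c\,e^{-2i\theta(J_z-m_z-1/2)}\big)\psi\big\|\le\|(J_+-c)\psi\|+s\|(J_z-m_z-\tfrac12)\psi\|.$$

The same bound holds for $J_-$ and $\bar c$, with $+\frac12$ in place of $-\frac12$. The mean of the two numbers $\|(J_z-m_z\mp\frac12)\psi\|^2$ is $a^2$. Minkowski's inequality therefore gives $b'\le b+sa$, while $a'=a$. The shear $(a,b)\mapsto(a,b+sa)$ has norm $g(s)$. ∎

**Theorem 1.** For every $n$, every QSC with $L\ge1$ twists and interaction time $T$ satisfies

$$F+1\le(2n+1)\exp\Big(2L\operatorname{arsinh}\frac{nT}{2L}\Big). \tag{2}$$

In particular, $nT\ge B_L(\ln(fn/3))$ whenever $f>0$.

*Proof.* Initially $W=(2n+1)/4$ for $m=(0,0,n/2)$. At the end, $F+1\le4W$ for every $m$. Lemma 1 gives $F+1\le(2n+1)\prod_kg(n|\theta_k|)^2$, and concavity of arsinh on $[0,\infty)$ gives (2). The last claim uses $(F+1)/(2n+1)\ge fn/3$. ∎

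Inequality (2) limits the growth rate of the QFI to $n$. The next theorem shows that arbitrary two-body control cannot raise this rate. Its proof adapts Pickl's counting method for mean-field dynamics [19], with a weight chosen to keep the rate sharp.

**Theorem 2.** Let $n$ qubits start in a pure product state and evolve for time $T$ under a piecewise continuous Hamiltonian

$$H(t)=\sum_ih_i(t)+\sum_{i<j}H_{ij}(t),\qquad\|H_{ij}(t)\|\le\tfrac12 .$$

The one-qubit terms are unrestricted and may include instantaneous gates. Then $F\le1296\,n\,e^{nT}$. In particular, $nT\ge\ln(fn)-7.2$.

*Proof.* **Mean-field frame.** Let the one-qubit states $\varphi_i(t)$ start from the given factors and solve

$$i\dot\varphi_i=\Big(h_i+\sum_{j\ne i}\langle\varphi_j|H_{ij}|\varphi_j\rangle\Big)\varphi_i .$$

Pass to the frame that moves with these one-qubit Hamiltonians and in which every $\varphi_i$ equals $|0\rangle$. Keeping the name $H_{ij}$ for the rotated terms, the Hamiltonian becomes $\tilde H=\sum_{i<j}\tilde H_{ij}$, with

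$$\tilde H_{ij}=H_{ij}-\langle0_j|H_{ij}|0_j\rangle-\langle0_i|H_{ij}|0_i\rangle .$$

The matrix elements that raise $N$ satisfy

$$\langle10|\tilde H_{ij}|00\rangle=0,\qquad|\langle11|\tilde H_{ij}|00\rangle|\le\tfrac12,\qquad|\langle11|\tilde H_{ij}|01\rangle|\le1,$$

and the same holds with $i$ and $j$ exchanged.

**Block norms.** Let $\kappa_{r,k}$ be the norm of the block of $\tilde H$ from $N=k$ to $N=k+r$. By the Schur test, a matrix with entries bounded by $b$ and at most $p$ nonzero entries per row and $q$ per column has norm at most $b\sqrt{pq}$. Hence

$$\kappa_{2,k}\le\tfrac12\sqrt{\tbinom{k+2}{2}\tbinom{n-k}{2}}\le\tfrac n4\big(k+\tfrac32\big),\qquad\kappa_{1,k}\le k\sqrt{n(k+1)} .$$

Set $\kappa_{r,k}=0$ for $k<0$. For all $k\ge0$, these bounds give

$$2(\kappa_{2,k}+\kappa_{2,k-2})\le n(k+1),\qquad\kappa_{1,k}+\kappa_{1,k-1}\le2\sqrt n\,k^{3/2}. \tag{3}$$

**Weighted count.** Define

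$$\omega(x)=\frac{x}{(1+2\sqrt{x/n})^2},\qquad\text{so that}\qquad\omega'(x)=\frac1{(1+2\sqrt{x/n})^{3}} .$$

The function $\omega$ is increasing and concave, with $\omega'\le1$ and $\omega'(x)(x+2x^{3/2}/\sqrt n)=\omega(x)$. Let $p_k$ be the probability that $N=k$. The Schrödinger equation and $2\sqrt{p_kp_{k+r}}\le p_k+p_{k+r}$ give

$$\frac d{dt}\langle\omega(N)\rangle\le\sum_k\sum_{r=1,2}\big(\omega(k+r)-\omega(k)\big)\,\kappa_{r,k}\,(p_k+p_{k+r}).$$

Put $l=\max(k-2,0)$. Each difference of $\omega$ that multiplies $p_k$ is at most $r\,\omega'(l)$. Also, $k^{3/2}-l^{3/2}\le3\sqrt n$. By (3), the coefficient of $p_k$ is at most

$$n\,\omega'(l)\Big(k+1+\frac{2k^{3/2}}{\sqrt n}\Big)\le n\,\omega'(l)\Big(l+\frac{2l^{3/2}}{\sqrt n}+9\Big)\le n\big(\omega(k)+9\big).$$

Grönwall's inequality yields $\langle\omega(N)\rangle\le9(e^{nT}-1)$. Since $\omega(k)\ge k/9$ for $k\le n$, we obtain $\langle N\rangle+1\le81e^{nT}$.

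**From the count to the QFI.** In the moving frame, the original $J_z$ equals a constant plus $D+A+A^\dagger$. Here $D$ is diagonal with $|D|\le N$, and $A=\sum_i\gamma_i|1\rangle\langle0|_i$ with $|\gamma_i|\le\frac12$. Since $N\le n$, we have $\|D\psi\|^2\le n\langle N\rangle$. The Schur test bounds both $\|A\psi\|^2$ and $\|A^\dagger\psi\|^2$ by $\frac n4(\langle N\rangle+1)$. Therefore $F\le16n(\langle N\rangle+1)\le1296\,n\,e^{nT}$. ∎

### B. The Performance of the Proposed SFC

**Theorem 3.** There is an absolute constant $c$ with the following property. For each $\varepsilon\in(0,1)$, there are $K\le(2/\varepsilon)^c$ and $n_0$ such that, for all $n\ge n_0$ and all $L\ge1$, the SFC has $L+K$ twists and satisfies

$$f\ge1-\varepsilon,\qquad nT\le B_L(\ln n)+K .$$

The proof uses three lemmas. The first shows that the stretched state is nearly Gaussian in $X_x$, with an error independent of $n$ and $L$. Central limit theorems for mean-field dynamics at fixed time are known [20]. Here the estimate must last until the width is macroscopic, and it must allow twists with $n\theta\gg1$.

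**Lemma 2.** After step 3 of Algorithm I,

$$\big\langle X_x^2+X_y^2+(X_z-1)^2\big\rangle\le4\eta^2, \tag{4}$$

and for every real $\xi$,

$$\big|\langle e^{i\xi X_x/\eta}\rangle-\cos^n(\xi/\sqrt n)\big|\le8\eta|\xi|(1+|\xi|)^2 . \tag{5}$$

*Proof.* Note that $g=g(s)$ and $g^L=\eta\sqrt n$. The vector $m=(0,0,n/2)$ is fixed by $R_z$ and orthogonal to the twisting axis. By Lemma 1, $W\le ng^{2k}$ after $k$ blocks, and $W\le ng^{2k+2}$ throughout the next block. Taking $k=L$ gives (4). Moreover, $S_x$ commutes with $J_x$, so throughout the twist of block $k+1$,

$$\|J_x\psi\|\le\sqrt n\,g^k,\qquad\|N\psi\|\le\sqrt n\,g^{k+1}. \tag{6}$$

We follow $\chi=\langle\psi|e^{iA}|\psi\rangle$, where $A=u_xJ_x+u_yJ_y$ and the vector $u$ moves with the circuit. Start from $u^{(0)}=(2\xi/\sqrt n,0)$, so that $\chi=\cos^n(\xi/\sqrt n)$. Under $R_z$, rotate $u$ with the state, which leaves $\chi$ unchanged. During $S_x(\theta)$, keep $u_y$ fixed and let $du_x/d\theta=nu_y$.

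One block then acts on the direction $(1,0)$ as follows. The first rotation sends it to $(g,-1)/\sqrt{1+g^2}$. The shear sends this to $(1/g,-1)/\sqrt{1+g^2}$. The last rotation sends that vector to $(1/g,0)$. Thus $u^{(k)}=g^{-k}u^{(0)}$ after $k$ blocks, and finally $A=\xi X_x/\eta$.

During the twist of block $k+1$, the vector $u$ moves along a segment with $u_y$ constant. Hence

$$|u|\le\frac{2|\xi|}{\sqrt n},\qquad|u_y|\le|u^{(k+1)}|=\frac{2|\xi|}{\sqrt n\,g^{k+1}} .$$

Since $i[J_x^2,J_y]=-\{J_x,J_z\}=-nJ_x+\{J_x,N\}$, we have $dA/d\theta+i[J_x^2,A]=u_y\{J_x,N\}$. Duhamel's formula gives

$$\frac{d\chi}{d\theta}=iu_y\int_0^1\langle\psi|e^{irA}\{J_x,N\}e^{i(1-r)A}|\psi\rangle\,dr .$$

For $|r|\le1$, the operator $e^{irA}$ is a rotation by an angle at most $|u|$. Conjugation by it changes $J_x$ and $N$ by at most $n|u|/2\le|\xi|\sqrt n$ in norm. So (6) holds for $e^{irA}\psi$ with an extra factor $1+|\xi|$. By the Cauchy–Schwarz inequality,

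$$\Big|\frac{d\chi}{d\theta}\Big|\le2|u_y|\,n\,g^{2k+1}(1+|\xi|)^2\le4\sqrt n\,g^k|\xi|(1+|\xi|)^2 .$$

Integrate over $0\le\theta\le s/n$ and sum over $k$. Because $s\le2(g-1)$, we have $s\sum_{k<L}g^k\le2g^L=2\eta\sqrt n$, which proves (5). ∎

The next lemma is a form of the standard classical limit [21]. Say that permutation-symmetric states $\psi_n$ *converge to* a probability measure $\mu$ on the unit sphere if $\langle p(X_x,X_y,X_z)\rangle\to\int p\,d\mu$ for every polynomial $p$, in any operator ordering. Let $\Phi_{w,\tau}$ rotate each point $r=(x,y,z)$ about $w$ by the angle $\tau\,w\cdot r$.

**Lemma 3.** Every sequence of symmetric states with $n\to\infty$ has a convergent subsequence. If $\psi_n$ converges to $\mu$ and $\tau$ is fixed, then $S_w(\tau/n)\psi_n$ converges to the image of $\mu$ under $\Phi_{w,\tau}$.

*Proof.* On the symmetric subspace, the $X_a$ have norm 1, their commutators are $O(1/n)$, and $\sum_aX_a^2=1+2/n$. Modulo operator sequences whose norms tend to zero, they generate a commutative C*-algebra with joint spectrum in the sphere. By a diagonal argument, choose a subsequence along which all moments converge. The limit is a state on that algebra, hence a probability measure.

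For $w=e_z$, equation (1) reads $S^\dagger X_\pm S=e^{\pm i\tau(X_z\mp1/n)}X_\pm$, where $X_\pm=X_x\pm iX_y$. The exponential series converges in norm uniformly in $n$. The limiting moments therefore transform by $x\pm iy\mapsto e^{\pm i\tau z}(x\pm iy)$, with $z$ fixed. This is $\Phi_{e_z,\tau}$, and other axes follow by rotation. ∎

The last lemma makes the mechanism of [12] quantitative. Write $\Phi=\Phi_{e_z,\tau}\circ\Phi_{e_x,\tau}\circ\Phi_{e_y,\tau}$, and let $E$ be the set of points on the sphere with $|x|\ge\delta^5$ and $|r-e_z|\le\delta^3$.

**Lemma 4.** There is an absolute constant $c_0$ such that, for $0<\delta\le1/10$ and $M,\tau$ as in Algorithm I, we have $\tau\le1$ and $\Phi^M(E)\subset\{|x|\ge1-2\delta\}$.

*Proof.* **The effective flow.** The three factors of $\Phi$ are the time-$\tau$ flows of

$$V_x=(0,-xz,xy),\qquad V_y=(yz,0,-xy),\qquad V_z=(-yz,xz,0).$$

These fields sum to zero. Expanding the composition to second order and substituting $V_z=-V_x-V_y$ gives, uniformly on the sphere,

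$$\Phi(r)=r+\tfrac12\tau^2Y(r)+O(\tau^3),$$

$$Y=(DV_x)V_y-(DV_y)V_x=\big(x(z^2-y^2),\;y(x^2-z^2),\;z(y^2-x^2)\big).$$

Put $t_*=M\tau^2/2=6\ln(1/\delta)$. For an absolute constant $C$, each step of $\Phi$ differs from the time-$\tau^2/2$ flow of $Y$ by at most $C\tau^3$, and the time-$t$ flow is $e^{Ct}$-Lipschitz. Hence $\Phi^M$ differs from the time-$t_*$ flow by at most

$$CM\tau^3e^{Ct_*}=2Ct_*\tau\,\delta^{-6C}.$$

For a large enough absolute $c_0$, this is at most $\delta$, and $\tau\le1$.

**Trajectories from $E$.** Follow the flow of $Y$ from $(x_0,y_0,z_0)\in E$. The coordinates $x$ and $z$ keep their signs, and $xyz$ is conserved. The ratio $\rho=|x|/z$ starts at $\rho_0\ge\delta^5$ and satisfies

$$\frac{d\ln\rho}{dt}=1-3y^2,\qquad|y|(1-y^2)=|x_0y_0z_0|\Big(\rho+\frac1\rho\Big).$$

As long as $|y|\le3\delta^3$ and $t\le t_*$, we have $\rho_0\le\rho\le\rho_0\delta^{-6}$. It follows that

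$$|y|(1-y^2)\le|y_0|\big(x_0^2\delta^{-6}+z_0^2\big)\le2\delta^3,$$

which forces $|y|<3\delta^3$. By continuity, this bound holds up to time $t_*$. Consequently,

$$\rho(t_*)\ge\delta^5\,\delta^{-6}\,e^{-27\delta^6t_*}\ge\frac1{2\delta}.$$

At that time $z\le2\delta$, so $|x|\ge x^2\ge1-5\delta^2\ge1-\delta$. Adding the discretization error proves the lemma. ∎

*Proof of Theorem 3.* Take $K=3M$, which is at most $(2/\varepsilon)^c$ for an absolute $c$. The circuit has $L+K$ twists, and

$$nT=Ls+3M\tau\le B_L(\ln(\eta^2n))+K\le B_L(\ln n)+K .$$

All gates in steps 3 and 4 commute with $e^{i\pi J_z}$, so $\langle J_x\rangle=0$ after step 4. Step 5 turns the $x$-axis into the sensing axis. Thus $f=\langle X_x^2\rangle$, evaluated after step 4.

Suppose that no $n_0$ exists. Then $f<1-\varepsilon$ along some sequence with $n\to\infty$ and arbitrary $L=L_n$. By Lemma 3, we may assume that the states after step 3 converge to a measure $\mu$. Inequality (4) and Markov's inequality give

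$$\mu(|r-e_z|>\delta^3)\le4\eta^2/\delta^6=4\delta^2 .$$

By (5), the characteristic function $\phi$ of $x/\eta$ under $\mu$ satisfies $|\phi(\xi)-e^{-\xi^2/2}|\le8\eta|\xi|(1+|\xi|)^2$. Let $\zeta$ be a standard normal variable, for which $\mathbb E\,|\zeta|(1+|\zeta|)^2<4.4$. Since $\eta\delta=\delta^5$,

$$\mu(|x|<\delta^5)\le\sqrt e\int e^{-x^2/(2\eta^2\delta^2)}\,d\mu=\sqrt e\;\mathbb E\,\phi(\zeta/\delta)\le\sqrt e\,\big(\delta+35.2\,\eta\,\delta^{-3}\big)\le60\delta . \tag{7}$$

Therefore $\mu(E)\ge1-61\delta$. Step 4 consists of a fixed number of twists with a fixed $\tau$, so Lemmas 3 and 4 give

$$\lim f\ge(1-61\delta)(1-2\delta)^2\ge1-65\delta>1-\varepsilon .$$

This is a contradiction. ∎

### C. Comparing the SFC with the Other Approaches

We first compare the SFC with all possible protocols.

**Corollary.** Fix $\varepsilon\in(0,1)$ and let $n$ be large.

1. The least time needed for $f\ge1-\varepsilon$ is $(\ln n+O_\varepsilon(1))/n$. This holds both for QSCs and for the Hamiltonians of Theorem 2.
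2. If any QSC with $L$ twists reaches $f\ge1/2$ in time $T$, then an SFC reaches $f\ge1-\varepsilon$ with $L+K+2$ twists in time at most $T+(K+2)/n$.
3. To reach $f\ge1-\varepsilon$ in time $(\ln n+O_\varepsilon(1))/n$, a number of twists of order $(\ln n)^{3/2}$ is necessary and sufficient.
4. There is an absolute $f_0>0$ such that, for every fixed $L$, the least time in which $L$ twists reach $f\ge f_0$ is $\Theta(n^{-1+1/(2L)})$.

*Proof.* For $L=\lceil(\ln n)^{3/2}\rceil$, we have $B_L(\ln n)\le\ln n+1$. Theorems 2 and 3 then give part 1 and the sufficiency in part 3. The necessity follows from Theorem 1 and $B_L(\ell)\ge\ell+\ell^3/(24L^2)$.

For part 2, let $\Gamma(L,t)=2L\operatorname{arsinh}(t/2L)$, the inverse of $B_L$ in its argument. This function is concave and homogeneous of degree one, hence superadditive. Theorem 1 gives $\Gamma(L,nT)\ge\ln(n/6)$, and $\Gamma(2,2)>\ln6$. Thus $\Gamma(L+2,nT+2)\ge\ln n$, which means $B_{L+2}(\ln n)\le nT+2$. Apply Theorem 3 with $L+2$ in place of $L$.

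For part 4, omit the folding step and take $\delta=1/100$. By (7), $\liminf f\ge0.4\,\delta^{10}$, so $f_0=\delta^{10}/4$ works. The time is at most $B_L(\ln n)/n\le Ln^{-1+1/(2L)}$, and Theorem 1 gives a lower bound of the same order. ∎

Letting $\varepsilon$ decrease slowly with $n$ gives $f=1-o(1)$ in time $(1+o(1))\ln n/n$. By Theorem 2, no protocol with the same pair strength has a smaller leading constant.

We next compare with [5], the strongest earlier rigorous protocol. It applies two-axis twisting to a register of $n_A<n$ qubits for a total time $(3/2-o(1))\ln n_A/n_A$. Its pair terms $\sigma_x\sigma_y+\sigma_y\sigma_x$ have norm 2. In our units, those steps alone take at least $(6-o(1))\ln n/n$. In the convention of [5], which bounds each Pauli coefficient by 1, the SFC takes $(1/2+o(1))\ln n/n$ and remains faster by a factor of at least $3-o(1)$. The SFC also needs no control qubit and no separate registers.

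The protocol of [5] does solve a stronger task, namely GHZ encoding with fidelity $1-o(1)$. The SFC is guaranteed only to have a QFI near 1, which does not imply a high N00N fidelity. The improvement is therefore in the sensing objective used by the HCQA.

Finally, Theorem 1 applies to every sequence of collective gates that a learning agent can output. Part 2 of the Corollary shows that, for large $n$, no such agent can improve on the SFC by more than a constant number of gates and $O_\varepsilon(1/n)$ of time.

## V. CONCLUSION

The HCQA found an optimal sensor state for two qubits by learning. This study solved the corresponding design problem asymptotically in the number of qubits. Collective $R_x$, $R_y$, and $S$ gates reach a normalized QFI of $1-\varepsilon$ in time $(\ln n+O_\varepsilon(1))/n$, and no two-body Hamiltonian of equal pair strength improves on this by more than $O_\varepsilon(1/n)$. The trade-off between time and gate count is also determined up to additive constants.

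The lower bounds hold for every $n$, but the construction is asymptotic. Its folding overhead is polynomial in $1/\varepsilon$ with unoptimized constants, the threshold $n_0$ has not been estimated, and noise is not modeled. Open problems include the optimal dependence on $\varepsilon$, and whether collective gates can reach N00N fidelity $1-o(1)$ in time $O(\log n/n)$.
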